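\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}

\newcommand{\eps}{\varepsilon}
\newcommand{\inv}[1]{\overline{#1}}
\newcommand{\dotminus}{\mathbin{\dot{-}}}
\newcommand{\hm}{\mathrm H}
\newcommand{\rhm}{\widetilde{\mathrm H}}
\DeclareMathOperator{\unit}{U}
\DeclareMathOperator{\eunit}{EU}
\DeclareMathOperator{\kunit}{KU}
\DeclareMathOperator{\stunit}{StU}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\sr}{sr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title{Stability for higher odd unitary \(\mathrm K\)-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove stability for the Volodin \(K\)-groups of odd unitary groups in all degrees, assuming only that the ordinary stable rank is finite. For \(i \geq 2\) the map \(\kunit_i(n - 1) \to \kunit_i(n)\) is surjective if \(n \geq \sr + i + 1\) and bijective if \(n \geq \sr + i + 2\). No bound on the \(\Lambda\)-stable rank or on the unitary stable rank is needed. In particular, injective stability holds for odd unitary Steinberg groups.
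\end{abstract}

\section{Introduction}

Stability for general linear groups is controlled by the stable rank in every degree. For \(K_1\) this goes back to Bass \cite{Bass} and Vaserstein. For \(K_2\) it is due to Dennis, Vaserstein, van der Kallen \cite{KallenK2}, and Suslin and Tulenbaev \cite{SusTul}. Finally, Suslin \cite{Suslin} proved for the groups of Volodin \cite{Volodin} that \(K_i(n - 1, A) \to K_i(n, A)\) is surjective for \(n \geq \sr(A) + i\) and bijective for \(n \geq \sr(A) + i + 1\).

For unitary groups, including Petrov's odd unitary groups \cite{Petrov}, one usually assumes more, such as a bound on the \(\Lambda\)-stable rank \cite{BPT}. These assumptions make the elementary group transitive on unimodular vectors of a given length. Higher degrees were studied by Panin \cite{Panin} for orthogonal and symplectic groups. Mirzaii and van der Kallen \cite{MK} and Friedrich \cite{Friedrich} proved stability for the \(i\)-th homology of unitary groups, starting from a rank of about \(2i\) plus the unitary stable rank.

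In the lowest degree the ordinary stable rank is known to suffice. Injective stability for \(K_1\) under this condition was proved by Stein \cite{Stein} for Chevalley groups, by Sinchuk \cite{Sinchuk} for Bak's groups, and by Voronetsky \cite{Vor} and Yu \cite{Yu} in the odd case. The theorem of \cite{Vor} applies to any odd form ring \((R, \Delta)\) with a free orthogonal hyperbolic family of rank \(n\). It says that \(\kunit_1(n - 1; R, \Delta) \to \kunit_1(n; R, \Delta)\) is injective for \(\sr(R_1) \leq n - 2\). As noted in \cite{VorK2}, the proof also gives surjective stability for \(\kunit_2\). We know of no result for general unitary groups beyond this point that uses the stable rank alone.

We extend this theorem to all degrees. Sections \(2\) and \(3\) contain the definitions and reduce odd form rings to quadratic modules. In sections \(4\) and \(5\) we prove a decomposition of the Steinberg group, which replaces the transitivity assumption. In sections \(6\) and \(7\) we show that several complexes built from orbits of the elementary group are highly acyclic. Section \(8\) contains the proof of the following result.
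\begin{theorem*}
Let \((R, \Delta)\) be an odd form ring with a free orthogonal hyperbolic family of rank \(n\), and let \(i \geq 2\). Then the map of Volodin \(K\)-groups
\[\kunit_i(n - 1; R, \Delta) \to \kunit_i(n; R, \Delta)\]
is surjective for \(\sr(R_1) \leq n - i - 1\) and bijective for \(\sr(R_1) \leq n - i - 2\). The same holds for the relative groups of an odd form ideal \((I, \Gamma)\), with \(\sr((I \rtimes R)_1)\) in place of \(\sr(R_1)\).
\end{theorem*}
The case \(i = 2\) says that \(\stunit(n - 1; R, \Delta) \to \stunit(n; R, \Delta)\) is injective for \(\sr(R_1) \leq n - 4\). The known results for \(\sr(R_1) \leq n - 2\) are recovered on the way. Our range is smaller by one than Suslin's range for linear groups, and we do not know whether this last unit can be gained in general. Surjectivity for \(\kunit_1\) is neither used nor claimed.

Several tools are borrowed. Proposition \ref{Decomposition} is a variant of the Dennis--Vaserstein decompositions in \cite{SusTul, Sinchuk, Vor}. The induction over links is van der Kallen's \cite{Kallen}. Isotropic sequences are compared with arbitrary unimodular ones in \cite{MK}. The passage from complexes to Volodin spaces is modelled on \cite{Suslin}. The main new points are the exchange lemma \ref{Exchange} and the generation statement in proposition \ref{Generation}.

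\section{Quadratic modules}

Let \(B\) be a non-zero unital ring with an involution and an idempotent \(\eps\) such that \(\eps + \inv\eps = 1\). Put \(A = \eps B \eps\) and assume that \(s = \sr(A) \geq 1\) is finite. The ring \(\inv\eps B \inv\eps \cong A^{\mathrm{op}}\) has the same stable rank \cite{Vaserstein}, so all statements below remain true with \(\eps\) and \(\inv\eps\) interchanged.

A quadratic module is an arbitrary right \(B\)-module \(N\) with a biadditive form \(\langle -, - \rangle \colon N \times N \to B\) and a map \(q \colon N \to B / \{b - \inv b \mid b \in B\}\) such that
\begin{align*}
\langle x, yb \rangle &= \langle x, y \rangle b, & q(xb) &= \inv b\, q(x)\, b,\\
\langle y, x \rangle &= \inv{\langle x, y \rangle}, & q(x + y) &= q(x) + \langle x, y \rangle + q(y),
\end{align*}
and \(\langle x, x \rangle = r + \inv r\) for \(r \in q(x)\). The form may be degenerate. We write \(x^* = \langle x, - \rangle\), and \(\Aut(N)\) is the group of automorphisms preserving both forms.

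Vectors from \(N\eps\) are called positive and vectors from \(N\inv\eps\) negative. A positive functional is a \(B\)-linear map \(N \to \eps B\), for example \(w^*\) with \(w\) negative. Functionals are positive unless stated otherwise. A family of \(j\) functionals is unimodular if it maps \(N\eps\) onto \(A^j\). When \(\eps\) or \(\inv\eps\) occurs as a value of a functional or of the form, we denote it by \(1\).

A hyperbolic pair consists of a positive \(v\) and a negative \(v'\) with \(q(v) = q(v') = 0\) and \(\langle v', v \rangle = 1\). Each of them is called a partner of the other. A frame \(\mathbf v\) of length \(m\) is a set of \(m\) mutually orthogonal hyperbolic pairs \((v_i, v_{-i})\), \(1 \leq i \leq m\). Its span is an orthogonal direct summand of \(N\).

Let \(x\) be a member of a hyperbolic pair, \(w \perp x\) be a vector of the opposite sign, and \(r \in q(w)\). The Eichler transvection
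\[T(x, w, r) \colon z \mapsto z + w \langle x, z \rangle - x \langle w, z \rangle - x r \langle x, z \rangle\]
lies in \(\Aut(N)\), and
\begin{align}
T(x, w, r)\, T(x, w', r') &= T(x, w + w', r + \langle w, w' \rangle + r'), \label{Product}\\
f \circ T(x, w, r) &= f + f(w)\, x^* \quad \text{for a functional } f \text{ with } f(x) = 0. \label{Action}
\end{align}
For fixed \(x\) these transvections form the Heisenberg group \(H(x)\). It changes the vectors of \(x^\perp\) only by multiples of \(x\). It acts simply transitively on the partners of \(x\). Indeed, if \(y\) is one partner, then all partners are \(y + w - xr\) with \(w \perp x, y\) and \(r \in q(w)\), and every element of \(H(x)\) may be written as \(T(x, w, r)\) with such \(w\).

\section{Steinberg groups and Volodin spaces}

Fix a frame \(\mathbf v\) of length \(m\) with the orthogonal complement \(N_0\). We use the root system \(\mathsf B_m\) with the convention \(\mathrm e_{-i} = -\mathrm e_i\). The root subgroups of \(\mathrm e_i - \mathrm e_j\) and \(\mathrm e_i\) are
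\[X_{ij} = X_{-j, -i} = \{T(v_i, w, 0) \mid w \in v_{-j} B\}, \qquad X_i = \{T(v_i, w, r) \mid w \in N_0\}.\]
The group \(H(v_i)\) is the product of \(X_i\) and all \(X_{ij}\). For \(i, j > 0\) the elements of \(X_{ij}\) add multiples of \(v_i\) to \(v_j\). These subgroups generate the group \(\E_m(A)\) of elementary matrices, which acts dually on the \(v_{-i}\).

All root subgroups together generate the elementary group \(\E(N)\). For roots \(\alpha \neq \pm\beta\) the commutators of \(X_\alpha\) and \(X_\beta\) lie in the product of the \(X_\gamma\) with \(\gamma \in \mathbb R_{> 0} \alpha + \mathbb R_{> 0} \beta\). The Steinberg group \(\St(N)\) is the free product of the root subgroups modulo these commutator relations.

We use the standard facts on unipotent subgroups. If \(\Sigma\) is an intersection of positive systems of roots, then the product of the \(X_\alpha\), \(\alpha \in \Sigma\), in any order maps bijectively onto a subgroup \(U_\Sigma \leq \St(N)\), and \(U_\Sigma\) embeds into \(\Aut(N)\). For a positive system it is an iterated semi-direct product of Heisenberg groups, and it fixes one of the \(v_i\). The equality \(U_\Sigma \cap U_{\Sigma'} = U_{\Sigma \cap \Sigma'}\) holds already in \(\Aut(N)\). In particular, we may regard \(H(v_i)\) as a subgroup of \(\St(N)\).

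Suppose that \(\St(N) \to \Aut(N)\) factors through a group \(G\). The Volodin space \(V(G)\) is the simplicial complex whose simplices are the finite subsets of the cosets \(g U_\Sigma \subseteq G\). The group \(\St(N)\) is the amalgam of the \(U_\Sigma\) along their intersections. Hence \(V(\St(N))\) is simply connected and is the universal covering of the identity component of \(V(G)\), compare \cite[\S 1]{Suslin}. Thus \(\pi_0 V(G)\) is the set of cosets of the image of \(\St(N)\), and \(\pi_1 V(G) = \Ker(\St(N) \to G)\).

Now let \((R, \Delta)\) be an odd form ring with a free orthogonal hyperbolic family of rank \(n\). We use the notation of \cite{Vor, VorK2}. The structure maps are \(\phi\), \(\pi\), \(\rho\), the family consists of \((e_{-i}, e_i, q_{-i}, q_i)\), and \(e_{ij}\) are the matrix units. We assume that \(R_1 = e_1 R e_1\) is non-zero. The Steinberg group \(\stunit(n; R, \Delta)\) is generated by the groups of elementary transvections \(T_{ij}(*)\) and \(T_i(*)\), subject to the commutator relations between non-opposite ones.

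\begin{lemma}\label{Translation}
There is a quadratic module \(N\) with \(A = R_1\) and a frame of length \(n\), together with a homomorphism \(\unit(n; R, \Delta) \to \Aut(N)\) that maps \(T_{ij}(*)\) and \(T_i(*)\) isomorphically onto \(X_{ij}\) and \(X_{-i}\). The subgroup \(\unit(n - 1; R, \Delta)\) fixes \(v_{\pm n}\). In particular, \(\stunit(n; R, \Delta) \cong \St(N)\).
\end{lemma}
\begin{proof}
Put \(e = e_1 + e_{-1}\), \(B = eRe\), \(\eps = e_1\), and \(N = (\Delta \cdot e) / \phi(B)\). By the axioms of odd form rings, \(N\) is a quadratic module with \(\langle x, y \rangle = \inv{\pi(x)} \pi(y)\) and \(-\rho(x) \in q(x)\). The classes \(v_i = q_i \cdot e_{i1}\) and \(v_{-i} = q_{-i} \cdot \inv{e_{1i}}\) form a frame. The formula \(gx = \gamma(g) \cdot \pi(x) \dotplus x\) defines an action of the unitary group with \(\pi(gx) = \alpha(g) \pi(x)\) and \(\rho(gx) = \rho(x)\). It induces an action on \(N\) by automorphisms. If \(g \in \unit(n - 1; R, \Delta)\), then \(\gamma(g) \cdot e_{\pm n} = \dot 0\), so \(g\) fixes \(v_{\pm n}\).

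Modulo \(\phi(R)\) we have
\[\gamma(T_{ij}(a)) = q_i \cdot a \dotminus q_{-j} \cdot \inv a, \qquad \gamma(T_i(u)) = u \dotplus q_{-i} \cdot (\rho(u) - \inv{\pi(u)}).\]
Hence \(T_{ij}(a)\) acts as \(T(v_{-j}, q_i \cdot a\pi(v_j), 0)\), and \(T_i(u)\) acts as \(T(v_{-i}, w, -\rho(w))\) for \(w = u \cdot \pi(v_i)\). The first correspondence is clearly bijective. So is the second one, because \(\rho\) maps \(\phi(B)\) isomorphically onto \(\{b - \inv b \mid b \in B\}\).
\end{proof}

The Volodin \(K\)-groups are
\[\kunit_i(n; R, \Delta) = \pi_{i - 1} V(\unit(n; R, \Delta)), \qquad i \geq 1.\]
For \(i = 1\) this is the set \(\unit(n; R, \Delta) / \eunit(n; R, \Delta)\), and for \(i = 2\) it is the kernel of \(\stunit(n; R, \Delta) \to \unit(n; R, \Delta)\). For an odd form ideal \((I, \Gamma)\) we use Stein's relativization, as in \cite{Vor}, and define \(\kunit_i(n; R, \Delta; I, \Gamma)\) as the kernel of the split map \(\kunit_i(n; I \rtimes R, \Gamma \rtimes \Delta) \to \kunit_i(n; R, \Delta)\).

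\section{Stable rank}

A simplicial complex is called \(c\)-acyclic if its reduced integral homology vanishes in degrees at most \(c\). Thus \((-1)\)-acyclic means non-empty, and there is no condition for \(c < -1\). The next lemma collects the linear results that we need.

\begin{lemma}\label{Linear}
The following holds for both right and left \(A\)-modules.
\begin{enumerate}
\item If \(r \geq s + j - 1\), then every surjection \(A^r \oplus K \to A^j\) is surjective on the graph of some homomorphism \(A^r \to K\).
\item If \(r \geq s + j\), then \(\E_r(A)\) is transitive on the split embeddings \(A^j \to A^r\).
\item If \(m \geq s + 2\), then the preimage of \(\mathrm{GL}_{m - 1}(A)\) in the linear Steinberg group \(\St_m(A)\) is the image of \(\St_{m - 1}(A)\).
\item Consider the complex whose simplices are the subsets of \(\{1\} \times A^r\) that are bases of direct summands of \(A^{r + 1}\). It is \((r - s - 1)\)-acyclic.
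\end{enumerate}
\end{lemma}
\begin{proof}
For \(j = 1\) the first two claims are the basic properties of the stable rank \cite{Bass, Vaserstein}, and the general case follows by induction on \(j\). The third claim combines injective stability for \(K_1\) and surjective stability for \(K_2\), see \cite{SusTul, Suslin}. The last one is proved in \cite[theorem 2.6]{Kallen} for the poset of ordered sequences. A linear order on the vertices makes the poset of our simplices a retract of that poset.
\end{proof}

In the rest of this section \(N\) has a frame of length \(m \geq s + 2\). Let \(U^+\), \(U^-\), and \(L\) be the subgroups of \(\St(N)\) generated by the root subgroups whose roots have positive, negative, and zero sum of coordinates. Let \(G'\) be generated by the root subgroups not involving the indices \(\pm m\), and put \(H_\pm = H(v_{\pm m})\). Then \(L\) normalizes \(U^\pm\), \(G'\) normalizes \(H_\pm\), and
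\[U^\pm \subseteq G' H_\pm, \qquad H_\pm \subseteq U^\pm L.\]
An element of \(U^+\) fixing \(v_{-m}\) lies in \(G'\), since \(H_+\) acts freely on the partners of \(v_m\).

\begin{prop}\label{Decomposition}
Let \(S \leq \St(N)\) be a subgroup such that \(G' \subseteq S H_+\) and \(X_{im} \subseteq S U^+\) for \(0 < i < m\). Then \(\St(N) = S U^+ U^- L\).
\end{prop}
\begin{proof}
Put \(D = S U^+ U^- L\) and \(P = S H_+ H_-\). The inclusions above give
\[P G' = P, \qquad S H_+ U^+ U^- \subseteq P, \qquad P L \subseteq D.\]
Clearly, \(D U^- = D L = D\). The \(L\)-conjugates of \(X_1\) and \(X_{1, -2}\) generate \(U^+\), so it suffices to show that \(Dt \subseteq D\) for \(t \in X_1 \cup X_{1, -2}\).

Let \(a \in L\). By lemma \ref{Linear}(1) there is \(b \in \prod_{0 < i < m} X_{im}\) such that the upper left \((m - 1) \times 2\) block of the matrix of \(ba\) is left invertible. Hence there is \(c \in \prod_{0 < i < m} X_{mi} \leq H_+\) such that \(a' = cba\) sends \(v_1\) and \(v_2\) into \(\sum_{0 < i < m} v_i A\). The set \(L \cap S U^+\) is closed under products, so it contains \(b^{-1}\). Therefore
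\[S U^+ U^- a = S b^{-1} c^{-1} U^+ U^- a' \subseteq S c^{-1} U^+ U^- a' \subseteq P a'.\]
The element \(a' t a'^{-1} \in U^+\) fixes \(v_{-m}\), so it lies in \(G'\). Thus \(P a' t = P a' \subseteq D\).
\end{proof}

The following consequence is the injectivity theorem of \cite{Vor}, stated for the Steinberg group.

\begin{theorem}\label{Stabilizer}
If \(m \geq s + 2\), then the stabilizer of the pair \((v_m, v_{-m})\) in \(\St(N)\) is \(G'\).
\end{theorem}
\begin{proof}
Take \(S = G' H_-\) and write an element of the stabilizer as \(g = d u^+ u^- a\) with \(d \in S\), \(u^\pm \in U^\pm\), \(a \in L\). Then \(u^+ a v_{-m} = v_{-m}\). Pairing this equality with \(v_1, \ldots, v_m\) we get \(a v_{-m} = v_{-m}\), so \(u^+ \in G'\). The matrix of \(a\) has trivial last row, hence \(a \in S\) by lemma \ref{Linear}(3). Since also \(u^- \in S\), we have \(g \in G' H_-\). The factor from \(H_-\) fixes \(v_m\), so it is trivial.
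\end{proof}

\section{Marked modules}

The elementary group of a frame is already generated by \(H(v_1)\) and \(H(v_{-1})\). Indeed, for \(j > 1\) the subgroup \(\langle X_{1j}, X_{j1} \rangle\) contains an element moving the first pair to the \(j\)-th one. Hence all non-empty subframes have the same elementary group.

A marking of rank \(m \geq 1\) on \(N\) is the orbit of a frame of length \(m\) under its elementary group \(\E(N)\). The frames from this orbit and their subframes are called admissible. For \(1 \leq j \leq m\) the admissible frames of length \(j\) form a single orbit, since \(\E(N)\) contains the image of \(\mathrm{SL}_m(\mathbb Z)\). We call it the restriction of the marking to rank \(j\).

Suppose that a submodule \(K \subseteq N\) is marked by a frame that is admissible in \(N\). Let \(\E_N(K) \leq \E(N)\) be generated by all \(T(x, w, r)\) with \(x\) in this frame and \(w \in K\). This group acts on \(K\) as \(\E(K)\). It fixes the functionals vanishing on \(K\) and the vectors orthogonal to \(K\).

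A set of functionals \(\sigma = \{f_1, \ldots, f_j\}\) is called standard if there is an admissible frame with \(f_a(v_b) = \delta_{ab}\) for \(1 \leq a, b \leq j\). We call \(v_1, \ldots, v_j\) dual vectors. Extend this frame to length \(m\). A suitable element of \(H(v_1) \cdots H(v_j)\) fixes the dual vectors and replaces \(v_i\) by \(v_i - \sum_a v_a f_a(v_i)\) for \(|i| > j\). After that the last \(m - j\) pairs lie in \(\Ker \sigma\), and we say that the frame is adapted to \(\sigma\). For \(j < m\) these pairs define a marking on \(\Ker \sigma\), called an induced marking.

A disjoint union \(\sigma \sqcup \tau\) is standard if and only if \(\sigma\) is standard and \(\tau\) restricts injectively to a standard set for some induced marking on \(\Ker \sigma\). To see the ``if'' part, subtract multiples of the dual vectors of \(\tau\) from those of \(\sigma\). In the same way, the induced markings on \(\Ker(\sigma \sqcup \tau)\) are exactly the markings obtained in two steps.

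\begin{lemma}\label{Transport}
Let \(N\) be marked of rank \(m \geq s + 2\), and let \(\mathbf v\) be adapted to a standard functional \(h\) with the dual vector \(v_m\). Then for every admissible frame \(\mathbf w\) of length \(s\) there are \(z \in \E_N(\Ker h)\, v_m\) and a negative \(y \in \sum_{i = 1}^s w_{-i} B\) such that \(\langle y, z \rangle = 1\).
\end{lemma}
\begin{proof}
Let \(S\) be the preimage of \(\E_N(\Ker h)\) in \(\St(N)\). For \(0 < |i| < m\) formula \eqref{Product} gives
\[T(v_i, w, r) = T(v_i, w - v_m h(w), r')\, T(v_i, v_m h(w), 0).\]
The first factor lies in \(\E_N(\Ker h)\). The second one lies in \(H_+\), and also in \(U^+\) if \(i > 0\). Since \(G'\) normalizes \(H_+\), the group \(S\) satisfies the assumptions of proposition \ref{Decomposition}. Since \(U^+\) fixes \(v_m\), we also have
\begin{equation}\label{Affine}
v_m + \sum_{0 < i < m} v_i A \subseteq S v_m.
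\end{equation}

Now \(\mathbf w \subseteq g \mathbf v\) for some \(g = d u^+ u^- a\) as in the proposition. The vectors \(g v_{-i}\), \(i > 0\), have the same span as the \(d u^+ v_{-i}\). Hence the functionals \((g v_{-i})^*\) are coordinates on \(\Lambda = \sum_{i > 0} d v_i A\), and \(w_{-1}^*, \ldots, w_{-s}^*\) are among them. We have \(h(d v_i) = \delta_{im}\). By lemma \ref{Linear}(1) there is \(z \in \Lambda\) such that \(h(z) = 1\) and the column \((\langle w_{-i}, z \rangle)_{i = 1}^s\) is left invertible. This gives \(y\), and \(z \in S v_m\) by \eqref{Affine}.
\end{proof}

\begin{lemma}\label{Uniqueness}
Let \(N\) be marked of rank \(m\), and let \(m - j \geq s + 1\).
\begin{enumerate}
\item If \(\sigma\) is a standard set of \(j\) functionals, then the induced marking on \(\Ker \sigma\) is unique.
\item Let \(y\) be a subset of an admissible frame of length \(m\) that meets exactly \(j\) pairs. Then the marking on \(y^\perp\) defined by the other pairs does not depend on the frame.
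\end{enumerate}
\end{lemma}
\begin{proof}
By induction it suffices to consider \(j = 1\). Let \(\mathbf v\) and \(\mathbf w\) be adapted to \(h\), with the dual vectors \(v_m\) and \(w_m\). Denote the two groups \(\E_N(\Ker h)\) by \(S_{\mathbf v}\) and \(S_{\mathbf w}\). We may replace each frame by a translate under its own group. By lemmas \ref{Transport} and \ref{Linear}(2) we may therefore assume that \(\langle w_{-1}, v_m \rangle = 1\). Then \(v_m\) and \(w_m + w_1\) are partners of \(w_{-1}\), so \(v_m = T(w_{-1}, x, r)(w_m + w_1)\) for some \(x\) and \(r\). Applying \(h\) we get \(h(x) = 0\), so this transvection lies in \(S_{\mathbf w}\). By \eqref{Affine} we may now assume that \(v_m = w_m\).

Write \(\mathbf w = g \mathbf v\) with \(g \in \E(N)\). After an even permutation of the pairs, \(g v_m = v_m\). By theorem \ref{Stabilizer}, \(g\) lies in the image of \(H_+ G'\). The group \(H_+\) acts trivially on \(v_m^\perp / v_m B \cong \Ker h \cap v_m^\perp\). So the first \(m - 1\) pairs of the two frames are conjugate under the elementary group of \(\Ker h \cap v_m^\perp\), and the first claim follows.

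If \(y\) is a single vector, then the second claim is the first one for \(y^*\). If \(y\) is a pair, then it follows from theorem \ref{Stabilizer}.
\end{proof}

A set of vectors \(y\) is called compatible with a standard set \(\sigma\) if \(\sigma\) vanishes on \(y\) and some admissible frame contains both \(y\) and dual vectors for \(\sigma\), the latter in pairs that do not meet \(y\). Compatibility passes to subsets of \(y\) and of \(\sigma\).

\begin{lemma}\label{SparePair}
Suppose that \(y\) is compatible with \(\tau\) by means of a frame with a pair \((x, x')\) that contains no elements of \(y\) and no dual vectors. Let \(Z\) consist of \(y\), the dual vectors, \(x\), and \(x'\). If a functional \(h\) vanishes on \(Z\) and \(h(\nu) = 1\) for some positive \(\nu \perp Z\), then \(\tau \cup \{h\}\) is standard and \(y\) is compatible with it.
\end{lemma}
\begin{proof}
The transvection \(T(x', \nu, r)\) fixes \(y\) and the dual vectors, and \(h\) equals \(1\) on the image of \(x\). It remains to subtract multiples of the dual vectors from this image, so that \(\tau\) vanishes on it.
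\end{proof}

\section{Complexes of functionals}

Let \(N\) be a marked module and \(\mathcal S\) be a set with a map to the functionals on \(N\). The simplices of the complex \(F(N, \mathcal S)\) are the finite subsets of \(\mathcal S\) that map injectively onto standard sets. We study it by means of a well-known lemma, compare \cite[lemma 2.13]{Kallen}.

\begin{lemma}\label{Links}
Let \(K_0\) be a \(c\)-acyclic full subcomplex of \(K\). Suppose that for every simplex \(\sigma\) disjoint from \(K_0\) the intersection of the link of \(\sigma\) with \(K_0\) is \((c - |\sigma|)\)-acyclic. Then \(K\) is \(c\)-acyclic.
\end{lemma}
\begin{proof}
Filter the augmented chain complex of \(K\) by the number of vertices outside \(K_0\). Apart from the complex of \(K_0\), the factors are direct sums of the augmented chain complexes of these intersections, shifted by \(|\sigma|\).
\end{proof}

A flat of dimension \(r \geq s\) is a set of functionals \(\Phi = g_0 + A g_1 + \ldots + A g_r\) with the following properties. The family \(g_0, \ldots, g_r\) is unimodular, and there is an admissible frame \(\mathbf v\) of length \(r\) such that
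\begin{itemize}
\item all \(g_i\) vanish on \(v_{-1}, \ldots, v_{-r}\);
\item if \(r > s\), then \(g_i(v_j) = \delta_{ij}\) for \(1 \leq i < r\) and \(1 \leq j \leq r\).
\end{itemize}
Nothing is required of the values of \(g_0\) and \(g_r\) on \(v_1, \ldots, v_r\). This freedom is used in the next proof.

\begin{lemma}\label{Exchange}
Let \(N\) be marked of rank at least \(s + 2\), \(\Phi\) be a flat of dimension \(r > s\), and \(h\) be a standard functional. Then the restriction of \(\Phi\) to \(\Ker h\) contains a flat of dimension \(r - 1\).
\end{lemma}
\begin{proof}
We change the frame of \(\Phi\) several times. By lemma \ref{Transport} there are a positive \(z\) and a negative \(y \in \sum_{i = 1}^s v_{-i} B\) such that \(q(z) = 0\) and \(h(z) = \langle y, z \rangle = 1\). An elementary matrix adds a given multiple of \(y\) to \(v_{-r}\) and some multiples of \(v_r\) to \(v_1, \ldots, v_s\). It preserves the conditions on the frame, so we may assume that \(\langle v_{-r}, z \rangle = 1\).

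Apply the element of \(H(v_{-r})\) that sends \(v_r\) to \(z\). It changes the other members of the frame by multiples of \(v_{-r}\), which does not affect the values of the \(g_i\). Then replace \(z\) by \(z - \sum_{0 < i < r} v_i g_i(z)\) using an elementary matrix. The conditions on the frame hold again, and now \(h\) is surjective on \(\sum_{i = 1}^r v_i A\). By lemma \ref{Linear}(1), after adding multiples of \(v_r\) to \(v_1, \ldots, v_{r - 1}\) we find \(x \in \sum_{0 < i < r} v_i A\) with \(h(x) = 1\).

The column \((g_i(x))_{0 < i < r}\) is left invertible. By lemma \ref{Linear}(2),
\[\Phi' = \{g \in \Phi \mid g(x) = 0\} = g'_0 + A g'_2 + \ldots + A g'_r\]
for a unimodular family \(g'_0, g'_2, \ldots, g'_r\). It stays unimodular on \(\Ker h\), because \(N = \Ker h \oplus xB\). By the same lemma we may change the frame by an element of \(\E_r(A)\) so that \(x = v_1\). If \(r - 1 > s\), then we take this element in \(\E_{r - 1}(A)\), change \(g_1, \ldots, g_{r - 1}\) dually, and choose \(g'_i = g_i\) for \(2 \leq i < r\). The vectors \(v_i - x h(v_i)\), \(2 \leq |i| \leq r\), form an admissible frame in \(\Ker h\). The elements of \(\Phi'\) take the same values on them as on the \(v_i\), so \(\Phi'\) restricts to a flat.
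\end{proof}

\begin{prop}\label{Flats}
Let \(N\) be marked of rank \(m > r\). If the image of \(\mathcal S\) contains a flat \(\Phi\) of dimension \(r\), then \(F(N, \mathcal S)\) is \((r - s - 1)\)-acyclic.
\end{prop}
\begin{proof}
We first show that every unimodular \(\tau \subseteq \Phi\) with \(|\tau| \leq r - s + 1\) is standard. Let \(N'\) be the orthogonal complement to the frame of \(\Phi\). By lemma \ref{Linear}(1) there are positive \(w_i \in N'\) such that \(\tau\) is surjective on \(\sum_{i = 1}^r (v_i + w_i) A\). The product of the transvections \(T(v_{-i}, w_i, r_i)\) sends \(v_i\) to \(v_i + w_i\) modulo \(\sum_j v_{-j} B\). So we may assume that \(\tau\) is surjective on \(\sum_{i = 1}^r v_i A\). Since \(m \geq s + |\tau|\), the set \(\tau\) is standard by lemma \ref{Linear}(2). Standard sets are unimodular, so \(F(N, \Phi)\) is \((r - s - 1)\)-acyclic by lemma \ref{Linear}(4).

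Choose a copy of \(\Phi\) in \(\mathcal S\), and let \(\sigma\) be a simplex disjoint from it with \(|\sigma| \leq r - s\). By lemma \ref{Uniqueness}, the link of \(\sigma\) meets \(F(N, \Phi)\) in \(F(\Ker \sigma, \Phi)\). Applying lemma \ref{Exchange} to the elements of \(\sigma\) in turn, we find a flat of dimension \(r - |\sigma|\) in the restriction of \(\Phi\) to \(\Ker \sigma\). The claim follows from lemma \ref{Links} by induction on \(r\).
\end{proof}

In the rest of this section \(N\) is marked of rank \(k \geq s\), and \(u\) is a unimodular functional vanishing on an admissible frame \(\mathbf v\) of length \(k\). Fix a positive \(\nu \perp \mathbf v\) with \(u(\nu) = 1\). Let \(\mathcal O\) be the orbit of \(u\) under \(\E(N)\). For each \(h \in \mathcal O\) choose \(g \in \E(N)\) with \(h = u \circ g^{-1}\), taking \(g = 1\) for \(h = u\). The frame \(g \mathbf v\) defines a marking of rank \(k\) on \(\Ker h\), which we call the extended marking. By lemma \ref{SparePair}, \(h\) is standard, and for \(k > 1\) the restriction of the extended marking to rank \(k - 1\) is an induced marking.

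We write \(h \sim h'\) if \(h' - h = w^*\) for a negative vector \(w\) with \(-h(w) \in q(w)\).

\begin{lemma}\label{Length}
Any two elements of \(\mathcal O\) are related by \(\sim\). If \(u \sim h\) by means of \(w\) and \(h(v_1) = 1\), then \(w - v_1 h(w)\) is a partner of \(v_1\). The orbit \(\mathcal O\) consists of all standard \(h\) with \(u \sim h\).
\end{lemma}
\begin{proof}
The relation is invariant under \(\Aut(N)\). It is transitive, because \(-h(w) + \langle w, w' \rangle - h'(w') = -h(w + w')\) for \(h' = h + w^*\). By \eqref{Action} we have \(u \sim u \circ t\) for all \(t \in H(v_i)\). The first claim follows.

Put \(y = w - v_1 h(w)\). We have \(\langle y, v_1 \rangle = \langle w, v_1 \rangle = 1\) and \(h(w) = u(w) + \langle w, w \rangle = -\inv{u(w)}\). Hence \(q(y)\) is the class of \(-u(w) + \inv{u(w)}\), which is zero. So \(y\) is a partner of \(v_1\).

Take \(t \in H(v_1)\) with \(t v_{-1} = y\). By \eqref{Action}, \(u \circ t = u + u(w) v_1^*\). Since \(h = u + y^* - u(w) v_1^*\), we get
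\[h \circ t = u + v_{-1}^* = u \circ T(v_{-1}, \nu, r),\]
so \(h \in \mathcal O\). An arbitrary standard \(h\) with \(u \sim h\) is reduced to this case by translating \(u\) and \(\mathbf v\).
\end{proof}

\begin{prop}\label{Orbit}
If \(\mathcal S\) maps onto \(\mathcal O\), then \(F(N, \mathcal S)\) is \((k - s - 1)\)-acyclic.
\end{prop}
\begin{proof}
For \(k = s\) the complex is non-empty, as required. Let \(k = s + 1\). The functional \(u' = u + v_{-2}^*\) lies in \(\mathcal O\), and \(\{u, u'\}\) is standard. If \(x = v_{\pm 1}\) and \(t \in H(x)\), then \(u \circ t = u + b x^*\) as in \eqref{Action}. The transvection \(T(x, (\nu - v_2) b, r)\) has the same effect on \(u\) and fixes \(u'\). So \(u'\) is a common neighbour of \(u\) and \(u \circ t\). Such \(t\) generate \(\E(N)\), hence \(F(N, \mathcal O)\) is connected. It has an edge, so \(F(N, \mathcal S)\) is connected as well.

Let \(k \geq s + 2\) and consider the flat \(\Phi = u + \sum_{i = 1}^k A v_{-i}^*\). By \eqref{Action} it is the orbit of \(u\) under the group generated by all \(T(v_{-i}, \nu a, r)\), \(i > 0\), \(a \in A\). Every unimodular \(\tau \subseteq \Phi\) with \(|\tau| \leq k - s + 1\) is standard. Indeed, we may assume that \(u \in \tau\). The other elements of \(\tau\) are then surjective on \(\sum_{i = 1}^k v_i A\), so they are standard on \(\Ker u\) by lemma \ref{Linear}(2). Here the extended and the induced markings give the same notion, since \(|\tau| - 1 < k\). Thus \(F(N, \Phi)\) is \((k - s - 1)\)-acyclic by lemma \ref{Linear}(4).

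Choose a copy of \(\Phi\) in \(\mathcal S\). Let \(\sigma\) be a simplex disjoint from it with \(|\sigma| \leq k - s\), and let \(h \in \sigma\). Lemma \ref{Exchange} gives a flat of dimension \(k - 1\) in the restriction of \(\Phi\) to \(\Ker h\). From now on use the extended marking on \(\Ker h\). It induces a marking of rank \(k + 1 - |\sigma| \geq s + 1\) on \(\Ker \sigma\), and further applications of lemma \ref{Exchange} give a flat of dimension \(k - |\sigma|\) there. So \(F(\Ker \sigma, \Phi)\) is \((k - s - 1 - |\sigma|)\)-acyclic by proposition \ref{Flats}. By lemma \ref{Uniqueness}, this complex and the link of \(\sigma\) in \(F(N, \Phi)\) have the same simplices \(\tau\) with \(|\sigma| + |\tau| \leq k - s + 1\). It remains to apply lemma \ref{Links}.
\end{proof}

\section{Complexes of isotropic vectors}

For a marked module \(N\) let \(\mathcal B(N)\) be the complex whose simplices are the sets of vectors contained in admissible frames. A simplex may contain both members of a pair. This complex is connected, because \(\E(N)\) is generated by elements that fix a member of a given frame. We denote the join of oriented chains by \(*\).

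\begin{prop}\label{Generation}
Let \(c \geq 0\) and let \(N\) be marked of rank \(k \geq s + c + 1\). Let \(u\) be a unimodular functional, positive or negative, vanishing on an admissible frame \(\mathbf v\) of length \(k\), and mark \(\Ker u\) by \(\mathbf v\). Then \(\rhm_c(\mathcal B(N))\) is generated by the \(\E(N)\)-translates of the image of \(\rhm_c(\mathcal B(\Ker u))\).
\end{prop}
\begin{proof}
We use induction on \(c\). The case \(c = 0\) is clear, so let \(c \geq 1\). By symmetry we may assume that \(u\) is positive. Put \(F = F(N, \mathcal O)\). We fill a given cycle in a larger complex that has functionals as additional vertices, and then simplify the filling.

\emph{Step 1.} Let \(\mathcal J_0\) be the complex of all sets \(\sigma \sqcup y\), where \(\sigma \in F\) and \(y \in \mathcal B(N)\) are compatible and either of them may be empty. We claim that \(\mathcal J_0\) is \(c\)-acyclic. Its full subcomplex \(F\) is \(c\)-acyclic by proposition \ref{Orbit}. By lemma \ref{Links} it suffices to show that the complex \(F_y\) of all \(\sigma\) compatible with \(y\) is \((c - |y|)\)-acyclic for \(1 \leq |y| \leq c + 1\).

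We may assume that \(y \subseteq \mathbf v\). Since \(|y| < k\), we have \(u \in F_y\) by lemma \ref{SparePair}. Let \(|y| \leq c\). By lemma \ref{Uniqueness}, \(F_y = F(y^\perp, \mathcal S)\), where \(\mathcal S\) is the vertex set of \(F_y\) and the rank of \(y^\perp\) is at least \(k - |y|\). If \(h \in \mathcal S\) and \(u \sim h\) by means of \(w\), then \(w \perp y\). So by lemma \ref{Length} the restriction of \(h\) to \(y^\perp\) lies in the orbit of the restriction of \(u\). The set \(\mathcal S\) is invariant under \(\E_N(y^\perp)\), so it maps onto this orbit and proposition \ref{Orbit} applies.

\emph{Step 2.} For every simplex \(\sigma = \{h_0, \ldots, h_p\}\) of \(F\) with \(p \leq c + 1\) fix a numbering of its vertices. By lemma \ref{Uniqueness}, the set \(\{h_1, \ldots, h_p\}\) is standard for the extended marking on \(\Ker h_0\). Choose a frame \(\mathbf v^\sigma\) of length \(k\) in \(\Ker h_0\) adapted to this set. Its last \(k - p\) pairs mark \(\Ker \sigma\). Put \(\mathcal B_\sigma = \mathcal B(\Ker \sigma)\) and \(\mathcal B_\varnothing = \mathcal B(N)\). These complexes have two properties.
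\begin{itemize}
\item If \(p \leq c\) and \(y\) is compatible with \(\sigma\), then \(y \in \mathcal B_\sigma\). This follows from lemma \ref{Uniqueness}, applied to \(h_0\) and then to \(h_1, \ldots, h_p\), since \(k - p \geq s + 1\).
\item Every \(y \in \mathcal B_\sigma\) is compatible with every proper subset \(\tau \subset \sigma\). Indeed, we may assume that \(y\) lies in the last \(k - p\) pairs of \(\mathbf v^\sigma\). If \(h_0 \notin \tau\), there is nothing to prove. Otherwise some \(h_i\) with \(i > 0\) is not in \(\tau\), and we apply lemma \ref{SparePair} to \(h_0\) and the \(i\)-th pair.
\end{itemize}
Hence \(\mathcal B_\sigma \subseteq \mathcal B_\tau\) for \(\tau \subseteq \sigma\). So the sets \(\sigma \sqcup y\) with \(|\sigma| \leq c + 2\) and \(y \in \mathcal B_\sigma\) or \(y = \varnothing\) form a complex \(\mathcal J\). It contains the \((c + 1)\)-skeleton of \(\mathcal J_0\).

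\emph{Step 3.} Let \(1 \leq p \leq c + 1\) and let \(z\) be a reduced \((c - p)\)-cycle in \(\mathcal B_\sigma\). We show that \(\mathcal J\) has a cycle of the form
\begin{equation}\label{Cycle}
\sigma * z + \sum_{\tau \subsetneq \sigma} \tau * z_\tau.
\end{equation}
If \(z = \partial b\), then \(\pm\partial(\sigma * b)\) is such a cycle. This settles the case \(p \geq c\).

Let \(p < c\). In this step we write \(\mathbf v\) for \(\mathbf v^\sigma\). The negative functionals \(v_1^*, \ldots, v_p^*\) vanish on the last \(k - p\) pairs. They form a unimodular family on \(\Ker \sigma\), as the vectors \(v_{-i} - \sum_{j = 1}^p v_j h_j(v_{-i})\) show. Put
\[K = \Ker \sigma \cap \{v_1, \ldots, v_p\}^\perp.\]
By the induction hypothesis, applied \(p\) times, \(z\) is homologous in \(\mathcal B_\sigma\) to a sum of \(\E_N(\Ker \sigma)\)-translates of cycles in \(\mathcal B(K)\). We treat each summand separately and translate \(\mathbf v\) accordingly. So we may assume that \(z\) is a cycle in \(\mathcal B(K)\).

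By lemma \ref{Length}, \(h_0 \sim h_1\) by means of some \(w\). Put
\[y_0 = w - \sum_{i = 1}^p v_i h_i(w), \qquad y_i = v_i \quad (1 \leq i \leq p).\]
Then \(h_i(y_j) = 0\) for \(i \neq j\). Since \(w^* = h_1 - h_0\), the vectors \(w\) and \(y_0\) are orthogonal to \(K\) and to \(v_2, \ldots, v_p\). By lemma \ref{Length}, \(y_0\) is a partner of \(v_1\). We claim that the cycle
\[(h_0 - y_0) * \ldots * (h_p - y_p) * z\]
lies in \(\mathcal J\), so that it has the form \eqref{Cycle}. It suffices to check that \(y \cup \{y_j \mid j \notin I\}\) is compatible with \(\{h_i \mid i \in I\}\) for every simplex \(y\) of \(z\) and every proper subset \(I \subset \{0, \ldots, p\}\).

The group \(\E_N(K)\) fixes all \(h_i\) and \(y_i\), so we may assume that \(y\) lies in the last \(k - p\) pairs of \(\mathbf v\). One of these pairs does not meet \(y\), since \(|y| = c - p + 1 < k - p\). We use it in lemma \ref{SparePair} below. Let \(t \in H(v_1)\) send \(v_{-1}\) to \(y_0\). It fixes every vector orthogonal to \(v_1\), \(v_{-1}\), and \(y_0\). Hence the frame \(t \mathbf v\) contains all \(y_j\) and the last \(k - p\) pairs of \(\mathbf v\). Choose a positive \(\nu \perp \mathbf v\) with \(h_0(\nu) = 1\). There are three cases.
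\begin{itemize}
\item If \(0, 1 \notin I\), then the frame \(t \mathbf v\) shows the compatibility.
\item If \(0 \in I\), then apply lemma \ref{SparePair} to \(\mathbf v\), \(h_0\), and \(\nu\).
\item If \(0 \notin I\) and \(1 \in I\), then apply lemma \ref{SparePair} to \(t \mathbf v\), \(h_1\), and \(\nu' = \nu + v_1 (1 - h_1(\nu))\). Here \(h_0(\nu') = h_1(\nu') = 1\), so \(\langle y_0, \nu' \rangle = \langle w, \nu' \rangle = 0\).
\end{itemize}

\emph{Step 4.} Let \(\zeta\) be a \(c\)-cycle in \(\mathcal B(N)\). By the first two steps, \(\zeta = \partial \sum_\sigma \sigma * z_\sigma\) for some chains \(z_\sigma\) in \(\mathcal B_\sigma\). Let \(p\) be the largest dimension of a simplex \(\sigma\) in this sum. The \(z_\sigma\) with \(\dim \sigma = p\) are cycles if \(p \geq 0\). As long as \(p \geq 1\), we lower \(p\) by subtracting cycles \eqref{Cycle}. In the end \(\zeta = \partial z_\varnothing + \sum_{h \in \mathcal O} z_h\), where each \(z_h\) is a cycle in \(\mathcal B(\Ker h)\), and this complex is a translate of \(\mathcal B(\Ker u)\).
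\end{proof}

\begin{theorem}\label{Acyclicity}
If \(N\) is marked of rank \(m\), then \(\mathcal B(N)\) is \((m - s - 2)\)-acyclic.
\end{theorem}
\begin{proof}
Let \(0 \leq c \leq m - s - 2\). Restricting the marking to rank \(m - 1\) does not change the \(c\)-skeleton. Apply proposition \ref{Generation} to the restricted marking and \(u = v_{-m}^*\). For the original marking, \(\mathcal B(N)\) contains the cone over \(\mathcal B(\Ker u)\) with the apex \(v_{-m}\). So all generators given by the proposition vanish in \(\rhm_c(\mathcal B(N))\).
\end{proof}

For Volodin spaces we need a version of this theorem in which every vector remembers its number. We deduce it from a lemma on graphs with coloured edges. Multiple edges are allowed. A forest is called rainbow if its edges have distinct colours.

\begin{lemma}\label{Forests}
Let \(\Theta = \Theta_1 \sqcup \Theta_2\) be a finite graph with coloured edges and without loops, where \(\Theta_i\) has \(r_i + 1\) vertices, and put \(r = r_1 + r_2\). Call a colour full if any two vertices of the same \(\Theta_i\) are joined by an edge of this colour. Suppose that a vertex \(o \in \Theta_1\) is joined to all other vertices of \(\Theta_1\) by red edges. Suppose also that there are at least \(r - 1\) full colours other than red, and at least \(r\) of them if \(r_2 > 0\). Then the complex of rainbow forests is \((r - 2)\)-acyclic.
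\end{lemma}
\begin{proof}
We use induction on \(r\), the case \(r \leq 1\) being clear. If \(r_1 = 0\), then we interchange the \(\Theta_i\) and let a full colour play the role of red. So let \(r_1 > 0\). Start with one red edge at \(o\) and all non-red edges not at \(o\). Their complex is a cone. Add the other edges one at a time: first the red edges at \(o\), then the non-red edges at \(o\), and finally the remaining red edges.

The link of an added edge is the complex of rainbow forests of the graph obtained by contracting this edge and deleting its colour and all loops. This graph satisfies the assumptions with \(r - 1\) in place of \(r\). Indeed, all full colours of \(\Theta\) that are neither red nor deleted are full in it. If the added edge is red, then one of them may play the role of red. Otherwise we lose at most one of them and keep the red edges at \(o\). So every link is \((r - 3)\)-acyclic, and the complex stays \((r - 2)\)-acyclic.
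\end{proof}

Fix a numbered frame \(\mathbf v\) of length \(m\) in \(N\). Let \(\mathcal C(N)\) be the complex whose simplices are the subsets of the sets \(\{(i, g v_i) \mid 0 < |i| \leq m\}\), \(g \in \E(N)\).

\begin{prop}\label{Coloured}
The complex \(\mathcal C(N)\) is \((m - s - 2)\)-acyclic.
\end{prop}
\begin{proof}
Put \(l = m - s - 2\). Let \(\mathcal I(N) \subseteq \mathcal B(N)\) consist of the simplices containing no hyperbolic pair. We show by induction on \(m\) that \(\mathcal I(N)\) is \(l\)-acyclic. Filter the chain complex of the pair \((\mathcal B(N), \mathcal I(N))\) by the number \(a \geq 1\) of hyperbolic pairs in a simplex. The factors are direct sums over the admissible frames \(\tau\) of length \(a\). If \(a \leq l + 1\), then by lemma \ref{Uniqueness} the summand of \(\tau\) is the augmented chain complex of \(\mathcal I(\tau^\perp)\) shifted by \(2a\), so it has no homology in degrees at most \(l + a\). If \(a > l + 1\), then it is zero in these degrees. So \(\mathcal I(N)\) is \(l\)-acyclic by theorem \ref{Acyclicity}. The link of \(y \in \mathcal I(N)\) is \(\mathcal I(y^\perp)\) for \(|y| \leq l + 1\), hence it is \((l - |y|)\)-acyclic.

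Let \(\mathcal I_t\) be the complex of simplices of \(\mathcal I(N)\) whose vertices are given distinct colours from \(\{1, \ldots, t\}\). Enlarge \(\mathcal I_m\) by allowing each vertex of \(\mathcal I(N)\) one more colour, private to that vertex. The new vertices span a copy of \(\mathcal I(N)\), so the enlarged complex is \(l\)-acyclic by lemma \ref{Links}. Hence every reduced cycle in \(\mathcal I_m\) of degree at most \(l\) bounds in some \(\mathcal I_t\).

Next we show that \(\rhm_j(\mathcal I_t) \to \rhm_j(\mathcal I_{t + 1})\) is injective for \(t \geq m\) and \(j \leq l\). The larger complex is obtained by attaching cones over the links of the vertices \(x\) of colour \(t + 1\). It suffices to show that the inclusion of such a link into \(\mathcal I_t\) is zero on \(\rhm_j\).

Let \(y\) be a simplex of this link, possibly empty, with \(|y| \leq l + 1\). Put \(r = |y| + 1\), so that \(r < m \leq t\). Let the vertices of \(\Theta_1\) be \(0\) and the positive vectors of \(y \cup \{x\}\), and define \(\Theta_2\) in the same way using the negative vectors. The edges between two vertices \(a\), \(b\) of the same \(\Theta_i\) are the vectors \(\pm(a - b)\) in all \(t\) colours. A forest is a part of an integral basis in each of the two spans. Since \(r < m\), the corresponding change of basis extends to an element of \(\mathrm{SL}_m(\mathbb Z)\). Hence the rainbow forests form a subcomplex of \(\mathcal I_t\). It contains \(y\), grows with \(y\), and is \((|y| - 1)\)-acyclic by lemma \ref{Forests}. Using these subcomplexes as carriers we construct, by induction on \(|y|\), a chain null-homotopy of the inclusion on the \(l\)-skeleton of the link. Thus \(\mathcal I_m\) is \(l\)-acyclic.

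Finally, let \(\mathcal C'(N) \subseteq \mathcal C(N)\) consist of the simplices containing no hyperbolic pair. Give the vertex \((i, x)\) the colour \(|i|\). Then \(\mathcal C'(N)\) and \(\mathcal I_m\) have the same simplices with fewer than \(m\) vertices, since we may permute the pairs of a frame and change the sign of an unused pair. So \(\mathcal C'(N)\) is \(l\)-acyclic. Now filter the pair \((\mathcal C(N), \mathcal C'(N))\) as in the first paragraph. By theorem \ref{Stabilizer}, the summands with \(a \leq l + 1\) come from the complexes \(\mathcal C'(\tau^\perp)\), and we conclude in the same way.
\end{proof}

\section{Stability for \(\mathrm K_i\)-groups}

In this section \(N\) has a frame of length \(n \geq s + 2\), and \(W = V(\St(N))\). For \(J \subseteq [n] = \{1, \ldots, n\}\) let \(G_J \leq \St(N)\) be the stabilizer of all \(v_i\) with \(|i| \notin J\), and let \(Y_J\) be the full subcomplex of \(W\) on \(G_J\). We abbreviate \([n] \setminus \{|a|\}\) to \(\hat a\). By theorem \ref{Stabilizer}, if \(|J| \geq s + 1\), then \(G_J\) is generated by the root subgroups with indices in \(\pm J\).

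Let \(\Sigma\) be a positive system and \(\Sigma_0\) be the set of its roots not involving \(\pm i\). Write an element of \(U_\Sigma\) with the factors from \(H(v_{-i})\) on the left. We see that the stabilizer of \(v_i\) in \(U_\Sigma\) lies in \(H(v_i)\, U_{\Sigma_0}\), which is again the unipotent group of a positive system. Also, \(U_\Sigma \cap G_{\hat\imath} = U_{\Sigma_0}\). It follows that \(Y_J\) is the Volodin space of \(G_J\) with respect to the pairs numbered by \(J\).

For a vertex \(\xi = (i, x)\) of \(\mathcal C(N)\) let \(W_\xi\) be the full subcomplex of \(W\) on \(\{g \mid g v_i = x\}\). These subcomplexes cover \(W\), and \(\mathcal C(N)\) is the nerve of this covering.

\begin{lemma}\label{Retraction}
Let \(I \subseteq \pm[n]\) be non-empty and \(J = \{j \in [n] \mid j, -j \notin I\}\). Then the inclusion \(Y_J \subseteq \bigcap_{i \in I} W_{(i, v_i)}\) is a homotopy equivalence.
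\end{lemma}
\begin{proof}
It suffices to show that the homotopy type of the intersection does not change when we add \(-i\) to \(I\) for some \(i \in I\). The stabilizer of \(v_i\) is \(H(v_i) \rtimes G_{\hat\imath}\). Its retraction onto \(G_{\hat\imath}\) preserves the property of fixing \(v_j\), for every \(j\). A simplex of \(W_{(i, v_i)}\) lies in a coset \(g H(v_i)\, U_{\Sigma_0}\), and its image lies in the same coset. So the retraction is simplicial and contiguous to the identity.
\end{proof}

For \(\varnothing \neq I \subseteq J\) put \(D_I(J) = \bigcup_{i \in I} Y_{J \setminus \{i\}}\), and let \(D_I = D_I([n])\). If \(a \in J \setminus I\), then excision gives
\begin{equation}\label{Excision}
\hm_*\bigl(D_{I \cup \{a\}}(J), D_I(J)\bigr) \cong \hm_*\bigl(Y_{J \setminus \{a\}}, D_I(J \setminus \{a\})\bigr).
\end{equation}

\begin{lemma}\label{Rotation}
If \(n \geq s + 3\), \(\varnothing \neq I \subseteq [n]\), and \(a \in [n] \setminus I\), then the map \(\hm_*(W, D_I) \to \hm_*(W, D_{I \cup \{a\}})\) is injective.
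\end{lemma}
\begin{proof}
By \eqref{Excision} it suffices to show that the inclusion \((Y_{\hat a}, D_I(\hat a)) \to (W, D_I)\) is zero on homology. Fix \(b \in I\). Let \(w \in X_{ab} X_{ba} X_{ab}\) interchange the \(a\)-th and the \(b\)-th pairs up to sign, and let \(1 = w_0, w_1, w_2, w_3 = w\) be the partial products. Define maps \(Y_{\hat a} \to W\) by \(\lambda_j(g) = w_j g\) and \(\mu_j(g) = g w_j\).

Consider a simplex in a coset \(g U_{\Sigma_0} \subseteq G_{\hat a}\), and let \(X\) be the root subgroup containing \(w_j^{-1} w_{j + 1}\). It lies in one of the groups \(H(v_{\pm a})\), which are normalized by \(G_{\hat a}\). So the images of the simplex under \(\lambda_j\) and \(\lambda_{j + 1}\) lie in one coset \(w_j g H(v_{\pm a})\, U_{\Sigma_0}\). Next, take a linear form \(\chi\) positive on \(\Sigma_0\) and extend it by \(\chi(\mathrm e_a) = \chi(\mathrm e_b)\). The unipotent group \(U'\) of the roots with \(\chi > 0\) is normalized by \(X_{ab}\) and \(X_{ba}\), and \(U' X\) corresponds to a positive system. The images of the simplex under \(\mu_j\) and \(\mu_{j + 1}\) lie in \(g w_j U' X\). Thus all our maps are simplicial, and consecutive ones are contiguous.

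Let \(P_\lambda\) and \(P_\mu\) be the sums of the resulting prism operators on ordered chains. Then \(w^{-1}(P_\mu - P_\lambda)\) is a chain homotopy between the inclusion and the map \(g \mapsto w^{-1} g w\), whose image lies in \(Y_{\hat b} \subseteq D_I\). For \(i \in I \setminus \{b\}\) this homotopy maps chains of \(Y_{\hat a} \cap Y_{\hat\imath}\) to chains of \(Y_{\hat\imath}\). It vanishes on \(Y_{\hat a} \cap Y_{\hat b}\). Indeed, \(n - 2 \geq s + 1\), so \(G_{[n] \setminus \{a, b\}}\) is generated by root subgroups commuting with all \(w_j\). Hence it is a homotopy of maps of pairs.
\end{proof}

\begin{theorem}\label{Connectivity}
The pair \((W, Y_{\hat n})\) is \((n - s - 2)\)-connected. If \(n \geq s + 4\), then \(Y_{\hat n}\) is simply connected.
\end{theorem}
\begin{proof}
Put \(l = n - s - 2\) and \(Y = Y_{\hat n}\). Since \(W\) is simply connected and \(Y\) is connected, the case \(l \leq 1\) is clear. Let \(l \geq 2\) and use induction on \(n\).

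First we claim that
\begin{equation}\label{Unions}
\hm_j(Y_J, D_I(J)) = 0 \quad \text{for } J \neq [n] \text{ and } j \leq |J| - s - 2.
\end{equation}
We may assume that \(|J| \geq s + 2\). If \(|I| = 1\), then this pair is covered by the pair from the theorem for a module with a frame of length \(|J|\), so it is \((|J| - s - 2)\)-connected. The general case follows by induction on \(|I|\) from \eqref{Excision} and the exact sequence of a triple.

By \eqref{Excision} and \eqref{Unions}, the maps from lemma \ref{Rotation} are surjective in degrees at most \(l\). Hence they are bijective in these degrees. For a simplex \(x\) of \(\mathcal C = \mathcal C(N)\) put \(W^x = \bigcup_{\xi \in x} W_\xi\). If \(x = \{(i, v_i) \mid i \in I\}\), then the inclusion \(\bigcup_{i \in I} Y_{\hat\imath} \subseteq W^x\) is a homology equivalence by lemma \ref{Retraction} and the Mayer--Vietoris sequence. Every simplex is a translate of such \(x\). So for \(j \leq l\) the functor \(x \mapsto \hm_j(W, W^x)\) sends all inclusions to isomorphisms. The complex \(\mathcal C\) is simply connected, being the nerve of a covering of \(W\) by connected subcomplexes. Therefore this functor is isomorphic to the constant one with the value \(\hm_j(W, Y)\).

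Consider the double complexes
\[M_{pj} = \bigoplus_{x_0 \subset \ldots \subset x_p} C_j(W^{x_0}) \quad \subseteq \quad M'_{pj} = \bigoplus_{x_0 \subset \ldots \subset x_p} C_j(W),\]
where the sums run over the chains of simplices of \(\mathcal C\). For a simplex \(\sigma\) of \(W\) the set \(x_\sigma = \{\xi \mid \sigma \in W_\xi\}\) is a simplex of \(\mathcal C\). The poset of all \(x\) with \(\sigma \in W^x\) is contracted by \(x \supseteq x \cap x_\sigma \subseteq x_\sigma\). So the augmentation \(M \to C_*(W)\) is a quasi-isomorphism. By proposition \ref{Coloured} and the K\"unneth formula, \(M' \to C_*(W)\) induces isomorphisms on homology in degrees at most \(l\). Hence \(\hm_j(M' / M) = 0\) for \(j \leq l\). On the other hand, if \(j \leq l\) were the least degree with \(\hm_j(W, Y) \neq 0\), then the spectral sequence of \(M' / M\) would give
\[\hm_j(M' / M) \cong \operatorname{colim}_x \hm_j(W, W^x) \cong \hm_j(W, Y) \neq 0.\]
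Thus \(\hm_j(W, Y) = 0\) for all \(j \leq l\). In particular, \(\hm_1(Y) = 0\).

The group \(\pi_1(Y)\) is the kernel of \(\St(N') \to \St(N)\), where \(N' = \{v_n, v_{-n}\}^\perp\). An element \(g\) of this kernel acts trivially on \(N'\). Since \(n - 1 \geq s + 2\), theorem \ref{Stabilizer} shows for each \(i\) that \(g\) is a product of root elements not involving \(\pm i\). So \(g\) normalizes \(H(v_i) \leq \St(N')\), and it centralizes this subgroup because \(H(v_i)\) embeds into \(\Aut(N')\). Hence \(g\) is central. Therefore \(\pi_1(Y) = \hm_1(Y) = 0\), and the relative Hurewicz theorem completes the proof.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{Main}
Let \((R, \Delta)\) be an odd form ring with a free orthogonal hyperbolic family of rank \(n\), and let \(s = \sr(R_1)\). The map \(\kunit_i(n - 1; R, \Delta) \to \kunit_i(n; R, \Delta)\) is
\begin{enumerate}
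\item injective for \(i = 1\) and surjective for \(i = 2\), if \(s \leq n - 2\);
\item surjective for \(i \geq 2\), if \(s \leq n - i - 1\);
\item bijective for \(i \geq 2\), if \(s \leq n - i - 2\).
\end{enumerate}
For an odd form ideal \((I, \Gamma)\) the same holds for \(\kunit_i(n - 1; R, \Delta; I, \Gamma) \to \kunit_i(n; R, \Delta; I, \Gamma)\) with \(s = \sr((I \rtimes R)_1)\).
\end{theorem}
\begin{proof}
Take \(N\) from lemma \ref{Translation}. By theorem \ref{Stabilizer}, the preimage of \(\unit(n - 1; R, \Delta)\) in \(\stunit(n; R, \Delta)\) is the image of \(\stunit(n - 1; R, \Delta)\). This is the first claim.

In all remaining cases \(n \geq s + 4\). By theorem \ref{Connectivity} the map of the Steinberg groups is injective, which settles the case \(i = 2\). Moreover, \(Y_{\hat n}\) and \(W\) are the universal coverings of the identity components of the two Volodin spaces. So for \(i \geq 3\) our map is \(\pi_{i - 1}(Y_{\hat n}) \to \pi_{i - 1}(W)\). By the same theorem it is surjective for \(i - 1 \leq n - s - 2\) and bijective for \(i \leq n - s - 2\).

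For the relative groups apply the absolute case to \((I \rtimes R, \Gamma \rtimes \Delta)\). Injectivity passes to the kernels of the projections to \((R, \Delta)\). So does surjectivity, because these projections have sections commuting with the stabilization.
\end{proof}

\end{document}
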